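\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bo}{\mathbf{0}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}

\begin{document}
\title{Zeros of $p$-adic quartic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Our subject is the number of variables needed to ensure that a quartic
form over $\Q_p$ has a non-trivial zero. We begin with a brief account
of what is known.

Write $v_4(p)$ for the largest $n$ such that some quartic form
$F\in\Q_p[x_1,\ldots,x_n]$ has only the trivial zero. Artin's
conjecture predicts that $v_4(p)=16$. This is true for all large $p$,
by Ax and Kochen \cite{AK}, but Terjanian \cite{Ter} showed that it
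fails for $p=2$. Bounds valid for every prime go back to the
diagonalization method of Brauer \cite{Br}, which was made much more
efficient by Wooley \cite{W}. The main result of Heath-Brown
\cite[Theorems 2 and 3]{HB} is that
\begin{equation}\label{old}
v_4(p)\le\left\{\begin{array}{rl}
9126, & p=2,\\ 128, & p=3\mbox{ or }7,\\ 312, & p=5,\\ 120, & p\ge 11.
\end{array}\right.
\end{equation}
The first of these was lowered to 4221 in a note added in proof (see
\cite[Theorem 4]{HBs}), and then to 3191 by Dumke \cite{Du}.

For odd $p$ the proof of (\ref{old}) uses computer searches for the
primes up to 31, and a study of the factorization of plane quartics,
combined with the Weil bound, for the larger primes. The prime 5 has an
argument of its own. The numerical values depend on Schuur's theorem on
three quadratic forms, and on the fact that $\Q_p(X)$ has $u$-invariant
8. For $p=2$ both Heath-Brown and Dumke use a different method, which
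requires bounds for systems of cubic forms and a case-by-case study of
congruences modulo powers of 2.

We shall give a short proof of all of (\ref{old}) which needs none of
this, and which yields smaller constants.
\begin{theorem}\label{odd}
We have
\begin{enumerate}
\item[(i)] $v_4(p)\le 116$ for every odd prime $p\not=5$;
\item[(ii)] $v_4(5)\le 156$.
\end{enumerate}
\end{theorem}
\begin{theorem}\label{all}
We have $v_4(p)\le 648$ for every prime $p$, including $p=2$.
\end{theorem}
(The subsidiary result of \cite{HB} on quintic forms is not considered
here.)

Apart from Hensel's Lemma for non-singular zeros modulo $p$, we quote
just three classical facts.
\begin{enumerate}
\item[(1)] (Chevalley \cite{Ch}) A form of degree $d$ over a finite
field, in more than $d$ variables, has a non-trivial zero.
\item[(2)] (Demyanov \cite{Dem}; see also \cite{BLM}) Two quadratic
forms over a $p$-adic field, in at least 9 variables, have a non-trivial
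common zero.
\item[(3)] (Hasse \cite{Ha}) A smooth projective curve of genus 1 over
$\F_q$ has at least $q+1-2\sqrt{q}$ rational points.
\end{enumerate}
The last is needed only for Theorem \ref{odd}.

The earlier proofs work hard to find a zero modulo $p$, or modulo a
power of 2, which can be lifted. We instead choose vectors $\be$ which
minimize $|F|_p$ subject to a condition $\ell(\be)=1$, with $\ell$
linear. Any non-trivial zero modulo $p$ in the span of such vectors,
singular or not, then contradicts minimality. Chevalley's Theorem
supplies such a zero, provided only that a suitable multiple of $F$ has
integral coefficients on the span of five of the vectors. This in turn
depends essentially on the coefficients of the terms $t_i^2t_j^2$
alone. Making these vanish costs 16 quadratic equations, and gives
Theorem \ref{all}. For Theorem \ref{odd} we show that four well-chosen
quadratic equations are enough, all the other conditions being linear.

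Several of the ingredients are borrowed. From \cite{HB} we take the
sorting of vectors by ``level'', the use of quadratic equations to
remove the terms $t_i^2t_j^2$, the use of Hensel's Lemma to prove that
coefficients are integral, and the device of improving an extremal
configuration by altering one of its vectors. The minimization is the
standard way to construct an orthogonal basis for a $p$-adic norm, as in
Goldman and Iwahori \cite{GI}. We apply it to $|F|_p^{1/4}$, although
this need not be a norm. For a cubic form without non-trivial zeros
$|F|_p^{1/3}$ is a norm, and this underlies Springer's proof \cite{Sp}
of Artin's conjecture in degree 3, which may be regarded as the model
for our argument.

Heath-Brown asks in \cite[\S 1]{HB} whether his bounds extend to finite
extensions of $\Q_p$. Our proofs apply to these with $p$ replaced by a
uniformizer, and $\F_p$ by the residue field $\F_q$. The bound is then
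648 in general, 156 for $q=5$, and 116 for all other odd $q$.

We close with some notation. From now on $F$ is a quartic form in $n$
variables over $\Q_p$ having only the trivial zero, and our task is to
bound $n$. We write $v$ for the $p$-adic valuation, with $v(0)=\infty$.
We write $Q(\x,\y)$ for the coefficient of $s^2t^2$ in $F(s\x+t\y)$.
This is symmetric in $\x$ and $\y$, and is a quadratic form in each.
Finally, $\x$ and $\y$ are ``orthogonal'' for a quadratic form $D$ if
$D(\x+\y)=D(\x)+D(\y)$. For fixed $\x$ this is one linear condition on
$\y$.

\section{Theorems \ref{odd} and \ref{all} --- Preliminaries}\label{prelim}

Let $\beta(k)$ be the largest number of variables in which $k$ quadratic
forms over $\Q_p$ can have only the trivial common zero. By a ``cone''
we shall mean a subset of $\Q_p^n$ defined by a specified finite system
of homogeneous linear and quadratic equations. A cone with $k$ quadratic
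and $l$ linear equations contains a non-zero vector whenever
$n>\beta(k)+l$. The following estimate is due to Martin \cite{Ma},
refining Leep \cite{Le}.
\begin{lemma}\label{quad}
For even $k$ we have $\beta(k)\le 2k^2$.
\end{lemma}
We recall the proof. Suppose that $k$ quadratic forms vanish on a
subspace of dimension $m$. To enlarge this subspace it is enough to find
a non-trivial common zero which lies in a fixed complement, and is
orthogonal to the subspace for each form. These are $(k+1)m$ linear
conditions. Thus with more than $\beta(k)+8(k+1)$ variables the forms
vanish on a subspace of dimension 9. Demyanov's Theorem now gives
$\beta(2)\le 8$ and $\beta(k+2)\le\beta(k)+8(k+1)$, and the lemma
follows by induction.

\medskip

For $r\in\Z$ we shall say that a list of vectors $\be_1,\ldots,\be_m$ is
``$r$-integral'' if the form
\[p^{-r}F(t_1\be_1+\ldots+t_m\be_m)\]
has coefficients in $\Z_p$. Its image in $\F_p[t_1,\ldots,t_m]$ will be
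called the ``reduction''. The vectors need not be linearly independent.
We shall repeatedly use the fact that
\begin{equation}\label{hensel}
\mbox{a reduction has no non-singular zero over }\F_p.
\end{equation}
Indeed Hensel's Lemma would otherwise give a vector $\x=\sum t_i\be_i$
with $F(\x)=0$ and $\nabla F(\x)\not=\bo$, and the latter condition
implies that $\x\not=\bo$.

Our next result shows that few coefficients need be examined in order to
prove integrality.
\begin{lemma}\label{int}
Suppose that $v(F(\be_i))\ge r$ for all $i$, and that
$v(Q(\be_i,\be_j))\ge r$ for all $i<j$. If $p=2$, suppose also that
$F(t_1\be_1+\ldots+t_m\be_m)$ has no terms $t_i^2t_jt_k$ with $i<j<k$.
Then $\be_1,\ldots,\be_m$ is $r$-integral.
\end{lemma}
If not, let $r'<r$ be the least valuation of a coefficient. The list is
then $r'$-integral, and its reduction $g$ is a non-zero form with no
terms $t_i^4$ or $t_i^2t_j^2$. Each coordinate vector is a zero of $g$,
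and is singular by (\ref{hensel}). Hence there are no terms $t_i^3t_j$
either. For $i<j<k$ the part of $g$ involving only $t_i,t_j,t_k$
therefore takes the shape
\[t_it_jt_k(at_i+bt_j+ct_k).\]
The zeros $(0,1,1)$, $(1,0,1)$ and $(1,1,0)$ must be singular, whence
\[b+c=a+c=a+b=0.\]
For odd $p$ this gives $a=b=c=0$. The same holds for $p=2$, since then
$a=0$ by hypothesis. The part of $g$ involving any four given variables
is now $dt_it_jt_kt_l$, and the zero $(0,1,1,1)$ shows that $d=0$. Thus
$g$ vanishes identically, which is a contradiction.

\medskip

We turn to the construction on which both theorems rest. Starting from a
cone $X_1$, it produces cones $X_1\supseteq X_2\supseteq\ldots$ and
vectors $\be_i\in X_i$. If $X_i=\{\bo\}$ we stop. Otherwise we take a
linear form $\ell_i$ which is not identically zero on $X_i$, and choose
$\be_i\in X_i-\{\bo\}$ so as to maximize
\begin{equation}\label{ratio}
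\frac{|\ell_i(\x)|_p^4}{|F(\x)|_p}.
\end{equation}
The maximum exists because this function is continuous and invariant
under scaling, and the primitive vectors in $X_i$ form a compact set.
Clearly $\ell_i(\be_i)\not=0$. We scale $\be_i$ so that
$v(F(\be_i))\in\{0,1,2,3\}$, and call this number the ``level'' of
$\be_i$. The cone $X_{i+1}$ is then defined by the equations of $X_i$
together with the following.
\begin{enumerate}
\item[(a)] The equation $\ell_i(\x)=0$.
\item[(b)] For each quadratic form defining $X_i$, the linear equation
stating that $\x$ is orthogonal to $\be_i$.
\item[(c)] Any further linear or quadratic equations that we care to
impose.
\end{enumerate}
By (b), the vectors $\be_i,\be_{i+1},\ldots$ are pairwise orthogonal for
each quadratic form defining $X_i$. Consequently
\begin{equation}\label{span}
\mbox{the span of }\be_i,\be_{i+1},\ldots\mbox{ is contained in }X_i.
\end{equation}
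\begin{lemma}\label{min}
Suppose that a subsequence of $\be_1,\be_2,\ldots$ consists of vectors
of level $r$, and is $r$-integral. Then its reduction has only the
trivial zero over $\F_p$. In particular the subsequence has at most four
terms.
\end{lemma}
A non-trivial zero may be scaled so that its first non-zero coordinate
is 1. It then lifts to a vector
\[\x=\be_i+\sum_{j>i}t_j\be_j,\;\;\;(t_j\in\Z_p)\]
with $v(F(\x))>r=v(F(\be_i))$. However $\x\in X_i$ by (\ref{span}), and
$\ell_i(\x)=\ell_i(\be_i)$ by (a). Thus (\ref{ratio}) is larger at $\x$
than at $\be_i$, which is impossible. The final assertion follows from
Chevalley's Theorem.

\section{The Proof of Theorem \ref{all}}

We apply the construction with $X_1=\Q_p^n$, imposing in (c) the single
quadratic equation
\[Q(\be_i,\x)=0.\]
Then $X_{i+1}$ is defined by $i$ quadratic equations and $1+2+\ldots+i$
linear ones. Suppose that $n>\beta(16)+136$. Then $X_{17}\not=\{\bo\}$,
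so that we obtain vectors $\be_1,\ldots,\be_{17}$. Five of these have
the same level, $r$ say.

By (\ref{span}) the form $Q(\be_i,\x)$ vanishes on the span of
$\be_{i+1},\ldots,\be_{17}$. This means that $F(\sum t_i\be_i)$ has no
terms $t_i^2t_jt_k$ with $i<j\le k$. Our five vectors are therefore
$r$-integral by Lemma \ref{int}, contradicting Lemma \ref{min}. Hence
\[n\le\beta(16)+136\le 648\]
by Lemma \ref{quad}, and Theorem \ref{all} is proved.

\section{Theorem \ref{odd} --- The Main Argument}

For the rest of the paper $p$ will be odd. In view of the bound
$\beta(4)\le 32$, Theorem \ref{odd} is a consequence of the following
estimate.
\begin{lemma}\label{goal}
We have $v_4(p)\le\beta(4)+84$ for odd $p\not=5$, and
$v_4(5)\le\beta(4)+124$.
\end{lemma}
This should be compared with the lower bound $v_4(p)\ge\beta(4)$ of
\cite[\S 6]{HB}, obtained by substituting four quadratic forms into an
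anisotropic quaternary quadratic form.

The saving comes from starting the construction with a better cone, on
which $Q$ can be controlled by linear conditions. This is provided by
the next lemma, whose proof we defer to \S \ref{frames}.
\begin{lemma}\label{key}
There exist a set $R\subseteq\Z$ consisting of $h$ residue classes
modulo $4$, where $0\le h\le 4$, quadratic forms $D_r$ for $r\in R$
satisfying $D_{r+4}=p^2D_r$, and a cone $X$ defined by four quadratic
equations and at most $4+2h$ linear equations, with the following
properties.
\begin{enumerate}
\item[(i)] If $r\in R$, $\be\in X$ and $v(F(\be))\ge r$, then
$v(D_r(\be))\ge r$. If in addition $p\not=5$ and $v(F(\be))=r$, then
$v(D_r(\be))=r$.
\item[(ii)] Let $r\in\Z$. Suppose that the span of $\y$ and $\z$ lies in
$X$, and that
\begin{equation}\label{bad}
v(F(\y))>r,\;\;\;v(F(\z))>r,\;\;\;v(Q(\y,\z))=r.
\end{equation}
Then $r\in R$, and $\y$ and $\z$ are not orthogonal for $D_r$.
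\end{enumerate}
\end{lemma}

To deduce Lemma \ref{goal} we apply the construction of \S \ref{prelim}
with $X_1=X$. When $\be_i$ has level $r$ we require in (c) that $\x$ be
orthogonal to $\be_i$ for $D_k$, for each $k\in R\cap\{r-1,r-2\}$. No
new quadratic equations are introduced, so that (a) and (b) contribute
five linear equations at each step.

We claim that $v(Q(\be_i,\be_j))\ge r$ whenever $\be_i$ and $\be_j$ both
have level $r$, with $i<j$. If not, there is an integer $\nu\ge 0$ for
which
\[k:=v(Q(\be_i,p^{\nu}\be_j))=v(Q(\be_i,\be_j))+2\nu\]
is $r-1$ or $r-2$. By (\ref{span}) we may apply part (ii) of Lemma
\ref{key} to $\be_i$ and $p^{\nu}\be_j$. It shows that $k\in R$, and
that $\be_i$ and $\be_j$ are not orthogonal for $D_k$. This contradicts
(c), and proves the claim.

It now follows from Lemma \ref{int} that the vectors of level $r$ form
an $r$-integral list. By Lemma \ref{min} there are at most four of them.

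If $r\in R$ and $p\not=5$ there are at most two. For suppose that
$\be_i,\be_j,\be_k$ all have level $r$, and put
$\be=t_1\be_i+t_2\be_j+t_3\be_k$. Lemma \ref{min} shows that
$v(F(\be))=r$ for every primitive $(t_1,t_2,t_3)\in\Z_p^3$. By part (i)
of Lemma \ref{key}, the ternary quadratic form $p^{-r}D_r(\be)$ takes
unit values at all such points. It therefore has coefficients in $\Z_p$,
and has no non-trivial zero modulo $p$, contrary to Chevalley's Theorem.

The construction must therefore stop, with $X_{m+1}=\{\bo\}$ for some
$m\le 16$. Moreover $m\le 16-2h$ if $p\not=5$. A residue class $k$ in
$R$ contributes an equation (c) only for vectors whose level is
congruent to $k+1$ or $k+2$, and there are at most eight of these. Thus
$X_{m+1}$ has four quadratic equations and at most $(4+2h)+5m+8h$ linear
ones, whence
\[n\le\beta(4)+4+5m+10h.\]
The right-hand side is at most $\beta(4)+84$ for $p\not=5$, and at most
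$\beta(4)+124$ for $p=5$. This establishes Lemma \ref{goal}.

\section{Theorem \ref{odd} --- The Proof of Lemma \ref{key}}\label{frames}

By a ``frame'' we shall mean a sequence of vectors $(\x_r)_{r\in\Z}$,
with $\x_{r+4}=p\x_r$, such that the pair $\x_r,\x_{r+1}$ is
$r$-integral for every $r$. Frames exist, since we may take every $\x_r$
to be zero. In any frame we have $v(F(\x_{r+1}))>r$. Hence the reduction
of $p^{-r}F(s\x_r+t\x_{r+1})$ has a zero at $(0,1)$, which is singular
by (\ref{hensel}). The reduction is therefore $s^2q_r(s,t)$ for some
quadratic form
\[q_r(s,t)=at^2+bst+cs^2\in\F_p[s,t].\]
We say that $r$ is ``linked'' if $a\not=0$, that is to say if
$v(Q(\x_r,\x_{r+1}))=r$. We say that $r$ is ``regular'' if it is linked
and $\Delta:=b^2-4ac$ is non-zero. Both notions depend only on the class
of $r$ modulo 4.

Among the frames with the greatest number of linked classes, we fix one
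with the greatest number of regular classes. Let $R$ be the set of
linked integers, and let $X$ be the cone of vectors $\be$ such that
\begin{itemize}
\item $Q(\x_r,\be)=0$ for every $r$, and
\item $F(s\x_r+t\x_{r+1}+w\be)$ has no terms of degree one in $w$, for
every $r\in R$.
\end{itemize}
By periodicity there are four quadratic equations. The coefficients of
$s^3w$ and $t^3w$ are multiples of members of the list
$\be\cdot\nabla F(\x_0),\ldots,\be\cdot\nabla F(\x_3)$, and the
coefficients of $s^2tw$ and $st^2w$ give two more linear forms for each
linked class. Thus at most $4+2h$ linear equations are needed. For
$r\in R$ we take $D_r(\be)$ to be the coefficient of $stw^2$, so that
$D_r$ is a quadratic form and $D_{r+4}=p^2D_r$. For $r\in R$ and
$\be\in X$ we then have
\begin{eqnarray}\label{exp}
F(s\x_r+t\x_{r+1}+w\be)&=&F(s\x_r+t\x_{r+1})+D_r(\be)stw^2\nonumber\\
&&\mbox{}+\{C_r(\be)s+C_{r+1}(\be)t\}w^3+F(\be)w^4,
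\end{eqnarray}
where $C_r(\be)=\x_r\cdot\nabla F(\be)$.

We shall alter the frame by adding vectors from $X$. Whenever $\x_r$ is
changed it is understood that the vectors $\x_{r+4k}=p^k\x_r$ change
with it.
\begin{lemma}\label{move}
Let $r\in\Z$ and $\be\in X$, with $v(F(\be))\ge r$. Then replacing
$\x_r$ by $\x_r+\be$ produces a frame in which every element of $R$ is
still linked.
\end{lemma}
Indeed Lemma \ref{int} shows that $\x_{r-1},\x_r,\be$ is
$(r-1)$-integral and that $\x_r,\x_{r+1},\be$ is $r$-integral, so that
we have a frame. Only the pairs with indices congruent to $r-1$ or $r$
are affected. If one of these is linked, its new binary form is found by
putting $w=t$ or $w=s$ respectively in the appropriate case of
(\ref{exp}). Neither substitution changes the coefficient of $s^2t^2$,
and the lemma follows.

\medskip

We also need one fact about curves over $\F_p$, which we shall prove at
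the end of the section.
\begin{lemma}\label{curve}
Let $p$ be odd, and let $P(w)=A+Bw^3+Cw^4\in\F_p[w]$ with $AC\not=0$. If
the affine curve $y^2=P(w)$ has no non-singular point over $\F_p$, then
$p=5$ and $C=-2A$.
\end{lemma}

We can now prove part (i) of Lemma \ref{key}. Let $r\in R$ and
$\be\in X$, with $v(F(\be))\ge r$. As we have just seen, the list
$\x_r,\x_{r+1},\be$ is $r$-integral. In particular $v(D_r(\be))\ge r$.
By (\ref{exp}) the reduction is
\[g(s,t,w)=s^2q_r(s,t)+\delta stw^2+(\gamma s+\gamma't)w^3+\phi w^4,\]
where $\delta$ and $\phi$ are the images in $\F_p$ of $p^{-r}D_r(\be)$
and $p^{-r}F(\be)$. Since $g(0,t,1)=\gamma't+\phi$, it follows from
(\ref{hensel}) that $\gamma'=0$. If $\phi=0$ then every point $(0,t,1)$
is a zero of $g$. At such a point
$\partial g/\partial s=\delta t+\gamma$, whence
\begin{equation}\label{deep}
\phi=0\;\;\;\mbox{implies}\;\;\;\delta=\gamma=0\;\;\mbox{and}\;\;
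g=s^2q_r(s,t).
\end{equation}

Suppose on the other hand that $\delta=0$ and $\phi\not=0$. On
completing the square we have
\[4ag(1,t,w)=(2at+b)^2-P(w),\;\;\;\mbox{where}\;\;\;
P(w)=\Delta-4a\gamma w^3-4a\phi w^4.\]
We claim that $\Delta\not=0$. If $\Delta=0$ then
$P(1)+P(-1)=-8a\phi\not=0$, so that $P(\varepsilon)\not=0$ for some
$\varepsilon=\pm 1$. We use Lemma \ref{move} to replace $\x_r$ by
$\x_r+\varepsilon\be$. This changes $s^2q_r(s,t)$ into
$g(s,t,\varepsilon s)$, and the new form $q_r$ has discriminant
$P(\varepsilon)$. Thus $r$ becomes regular. The only other class which
could be affected is $r-1$. However $v(F(\be))>r-1$, so that if $r-1$ is
linked then (\ref{deep}), applied to $r-1$, shows that $q_{r-1}$ is
unchanged. We have therefore lost no linked class, and have increased
the number of regular classes, contrary to our choice of frame.

Hence $\Delta\not=0$. By (\ref{hensel}) the curve $y^2=P(w)$ has no
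non-singular point over $\F_p$, and we conclude from Lemma \ref{curve}
that
\begin{equation}\label{five}
\delta=0\;\;\mbox{and}\;\;\phi\not=0\;\;\;\mbox{imply}\;\;\;
p=5\;\;\mbox{and}\;\;\phi=\Delta/(2a).
\end{equation}
This completes the proof of part (i).

\medskip

For part (ii), let $\y$ and $\z$ be as in (\ref{bad}), and suppose
firstly that $r\not\in R$. The list $\x_r,\x_{r+1},\y,\z$ is
$r$-integral, by Lemma \ref{int}. Thus
\[p^{-r}Q(\x_r+\lambda\y,\x_{r+1}+\mu\z)\]
is a polynomial in $\lambda$ and $\mu$ over $\Z_p$. It has degree 2 in
each variable, and the coefficient of $\lambda^2\mu^2$ is the unit
$p^{-r}Q(\y,\z)$. Since $p>2$ it takes a unit value for some
$\lambda,\mu\in\Z_p$. We now replace $\x_r$ by $\x_r+\lambda\y$, and
$\x_{r+1}$ by $\x_{r+1}+\mu\z$. The new pair with index $r$ is
$r$-integral and linked. In each of the pairs with indices $r-1$ and
$r+1$ only one vector has changed. By Lemma \ref{move} these pairs still
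satisfy the condition for a frame, and are linked if they were before.
The pair with index $r+2$ is unaltered. We have therefore produced a
frame with more linked classes, which is impossible. Hence $r\in R$.

Now suppose that $\y$ and $\z$ are orthogonal for $D_r$. The pair
$\y,\z$ is $r$-integral, and its reduction has singular zeros at $(1,0)$
and $(0,1)$. The reduction is therefore $\alpha s^2t^2$, with
$\alpha\not=0$. By (\ref{deep}), both $D_r(\y)$ and $D_r(\z)$ have
valuation greater than $r$. It follows that for $u=1$ and $u=2$ the
vector $\be=\y+u\z\in X$ has $\delta=0$ and $\phi=\alpha u^2\not=0$.
Then (\ref{five}) shows that $p=5$, and that $\alpha$ and $4\alpha$ are
both equal to $\Delta/(2a)$. This is absurd, and part (ii) follows.

\medskip

Finally we prove Lemma \ref{curve}. The hypothesis means that $P$ takes
no non-zero square value on $\F_p$, and has no simple root there. In
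particular $A=P(0)$ is a non-square. Since $P'(w)=w^2(3B+4Cw)$ and
$A\not=0$, the only possible repeated root of $P$ is $\rho=-3B/(4C)$,
and there is none if $3B=0$. We distinguish three cases.

{\bf Case 1.} If $p=3$ then $P$ has no repeated root, so that
$P(0)=P(1)=P(-1)=-1$. This is impossible, because
$P(1)+P(-1)-2P(0)=2C\not=0$.

{\bf Case 2.} If $p=5$ then $P(w)=A+C+Bw^3$ for $w\not=0$. Were $B$
non-zero this would take four distinct values, one of which would be
$\pm 1$. Hence $B=0$, and $P$ has no repeated root. Thus $P(1)=A+C$ is a
non-square different from $A$. It must be $-A$, whence $C=-2A$.

{\bf Case 3.} Let $p\ge 7$. If $P$ is square-free then the affine curve
is non-singular, and its smooth projective model has genus 1. By Hasse's
bound the model has at least $p+1-2\sqrt{p}>2$ points. At most two of
them lie at infinity, and we have a contradiction. Otherwise
$P(w)=(w-\rho)^2S(w)$, where $S$ is a square-free quadratic, since
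$\rho$ is a simple root of $P'$. The conic $u^2=S(w)$ has at least $p-1$
affine points, of which at most two have $w=\rho$. Any other point gives
a non-singular point on our curve, with $y=(w-\rho)u$, and again we have
a contradiction.

This proves Lemma \ref{curve}, and with it Lemma \ref{key} and Theorem
\ref{odd}.

\medskip

The argument of this section uses the assumption $p\not=2$ at several
points, and we are led to ask the following.
\begin{question}
Can the sixteen quadratic equations in the proof of Theorem \ref{all} be
replaced by four when $p=2$?
\end{question}

\end{document}
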